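\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}_2^+(\Q)}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\alg}{\overline{\Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multiplicative relations among special values]{A short proof of finiteness for multiplicative relations among special values of modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fowler, extending work of Pila and Tsimerman, proved that a modular function $f$ subject to a condition on its divisor has only finitely many minimally multiplicatively dependent $n$-tuples of distinct special values. We give a short proof, which applies to every non-constant $f$. The idea is to keep only the absolute value of a relation, so that its exponents become parameters of a definable family and need not be bounded. The proof uses the Pila--Wilkie theorem and classical facts on complex multiplication and class groups. It needs no Ax--Schanuel or Ax--Lindemann theorem, no height bounds for special values, and no specialisation argument.
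\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\h$ for the upper half plane and $j$ for the modular invariant. By a modular function we mean a function $f=R(j)$ on $\h$ with $R\in\C(t)$. The finite values of $f$ at quadratic points of $\h$ are the $f$-special points; for $f=j$ they are the singular moduli. Given a subgroup $\Gamma\leq\C^\times$, call a set $\{\sigma_1,\ldots,\sigma_n\}$ $\Gamma$-dependent if $\prod\sigma_i^{a_i}\in\Gamma$ for some non-zero $(a_1,\ldots,a_n)\in\Z^n$, and minimally so if no proper subset is $\Gamma$-dependent. Multiplicative dependence is the case $\Gamma=\{1\}$.

The following theorem is due to Pila and Tsimerman \cite{PT17} for $f=j$, and to Fowler \cite{Fowler} in general. Its ``divisor condition'' asks that, for a highest zero or pole $w$ of $f$ in the standard fundamental domain, $f$ has no zero or pole on the open segment from $w$ to $w+1$.

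\begin{thm}[{\cite[Theorems~1.5 and 1.6]{Fowler}}]\label{thm:fowler}
Let $f$ be a non-constant modular function for which the divisor condition holds.
\begin{enumerate}
\item Distinct functions $f(gz)$, with $g\in\GL$, are multiplicatively independent modulo constants.
\item For each $n\geq1$, only finitely many $n$-tuples of distinct $f$-special points are minimally multiplicatively dependent.
\end{enumerate}
\end{thm}

Fowler's proof of (1) is short and elementary. The difficulty lies in (2). For $R\in\alg(t)$, his proof follows \cite{PT17}. The exponents $a_i$ are bounded by means of height estimates and a result from \cite{LoherMasser}; a refined counting theorem \cite{HabeggerPila} produces an algebraic family of relations; and the mixed Ax--Schanuel theorem for $j$ and $\exp$, which rests on \cite{PT16}, reduces the problem to (1). Transcendental coefficients require a further specialisation argument, using Bertini's theorem and extensions with alternating Galois group. In later work, Aslanyan, Eterovi\'c and Fowler \cite{AEF} deduced from \cite{Fowler} the case $f=j-y$ for every singular modulus $y$, and went on to let $y$ vary. Fu and Zhao \cite{FuZhao} studied images of special points of arbitrary Shimura varieties in commutative algebraic groups.

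We give a proof which omits all the steps just listed, and which has no use for the divisor condition. Thus we obtain the following two statements. The possibility of the first is raised in \cite[Remark~2.1]{Fowler}.

\begin{thm}\label{thm:ind}
Let $f$ be any non-constant modular function, and let $g_1,\ldots,g_n\in\GL$ give pairwise distinct functions $f(g_iz)$. Then $\prod f(g_iz)^{a_i}$ is non-constant for every non-zero $(a_1,\ldots,a_n)\in\Z^n$.
\end{thm}

\begin{thm}\label{thm:dep}
Let $f$ be any non-constant modular function and $n\geq1$. Only finitely many $n$-tuples of distinct $f$-special points are minimally multiplicatively dependent.
\end{thm}

The same argument covers groups $\Gamma$ of finite rank, that is, groups with a finitely generated subgroup $\Gamma_0$ such that $\Gamma/\Gamma_0$ is torsion. The next result is proved in \cite[Theorem~1.7]{Fowler} under the divisor condition and for $R\in\alg(t)$.

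\begin{thm}\label{thm:gam}
Let $f$ be any non-constant modular function, let $\Gamma\leq\C^\times$ have finite rank, and let $n\geq1$. Only finitely many $n$-tuples of distinct $f$-special points are minimally $\Gamma$-dependent.
\end{thm}

As in the earlier proofs, we follow the strategy of Pila and Zannier \cite{PilaZannier,Pila}, comparing Siegel's lower bound for class numbers with the upper bound of Pila and Wilkie. We make no claim of effectivity. The change is that we count points on the real hypersurface
\begin{equation}\label{eq:hyp}
\sum_{i=1}^n a_i\log\lvert f(z_i)\rvert=c .
\end{equation}
The Pila--Wilkie bound is uniform in $a_1,\ldots,a_n,c$, so their size is irrelevant, and so is the arithmetic nature of the coefficients of $R$. The cost is that conjugate tuples in which one singular modulus is the complex conjugate of another, or of itself, must be discarded. Gauss's count of the classes of order two shows that these are rare.

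Several ingredients have precedents. Isolating one zero or pole in a product is the method of both \cite{PT17} and \cite{Fowler}. Lemma~\ref{lem:isolate} replaces the prime-by-prime tree argument of \cite[\S4]{PT17} by one comparison of discriminants; for quadratic points it reflects the familiar uniqueness of ascending isogenies \cite{Kohel}. Proposition~\ref{prop:alg} could be deduced from Proposition~\ref{prop:trans} and Pila's Ax--Lindemann theorem \cite{Pila}. We prove it directly, borrowing from Pila the first step of continuing a curve to the boundary. For geometric proofs of Ax--Lindemann statements for ball quotients, see \cite{Mok,LabourieMozes}. Absolute values of conjugates are used in effective work on small $n$, such as \cite{BGT}, and the passage from a real curve in $\h$ to a complex curve in $\h^2$ appears in \cite{Tamiozzo}. The use of dihedral Galois groups together with genus theory in problems of this kind goes back to Andr\'e \cite{Andre} and Edixhoven \cite{Edixhoven}.

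Section~\ref{sec:trans} proves Theorem~\ref{thm:ind}. Section~\ref{sec:alg} replaces the translates $g_iz$ by algebraic functions, and applies the result to \eqref{eq:hyp}. Theorems~\ref{thm:dep} and \ref{thm:gam} are proved in Section~\ref{sec:fin}.

Throughout, $f=R(j)$ is fixed and non-constant. Put $z^*=-\bar z$ and $f^*=\bar R(j)$, where $\bar R$ is obtained by conjugating the coefficients of $R$. Then $j(z^*)=\overline{j(z)}$ and $f^*(z^*)=\overline{f(z)}$. Let $S\subset\h$ be the set of points at which $f$ or $f^*$ has a zero or a pole. It is a non-empty finite union of $\SL$-orbits, and $S^*=S$. Each of the symbols $f_1,\ldots,f_m$, where $m\geq1$, denotes a non-zero integer power of $f$ or of $f^*$.

\section{Independence of translates}\label{sec:trans}

We look for a point at which exactly one factor of a product of translates has a zero or a pole.

\begin{lem}\label{lem:isolate}
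For each $N\geq1$ there is $z\in\h$ such that $Nz$ is a zero or a pole of $f_1$, and such that every integer matrix $g$ with $0<\det g\leq N$ and $gz\in S$ lies in $\SL\diag(N,1)$.
\end{lem}

\begin{proof}
Fix a $\GL$-orbit $O$ which meets $S$. We attach to each $z\in O$ a primitive, positive definite, integral binary quadratic form $Q_z$, in such a way that $Q_{gz}\circ g$ is proportional to $Q_z$ for all $g\in\GL$. If $O$ consists of quadratic points, take the form with $Q_z(z,1)=0$. Otherwise only scalar matrices fix a point of $O$, so we may choose the form freely at one point and transport it to the others.

Let $D(z)$ be the absolute value of the discriminant of $Q_z$; this is $\SL$-invariant. If $g$ has integer entries, then by primitivity there is an integer $e\geq1$ with
\begin{equation}\label{eq:disc}
Q_{gz}\circ g=eQ_z,\qquad\text{and so}\qquad(\det g)^2D(gz)=e^2D(z).
\end{equation}

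Choose $w\in S\cap O$ with $D(w)$ maximal. A primitive form properly represents an integer prime to $N$ \cite[Lemma~2.25]{Cox}. Moving $w$ in its $\SL$-orbit, we may therefore assume that $Q_w=Ax^2+Bxy+Cy^2$ with $\gcd(C,N)=1$. Put $z=w/N$. The form
\[Q_w(Nx,y)=AN^2x^2+BNxy+Cy^2\]
is primitive, so it equals $Q_z$, and $D(z)=N^2D(w)$.

Let $g$ be as in the statement. After multiplying on the left by an element of $\SL$, we have $g=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $a,d>0$. Since $D(gz)\leq D(w)$ and $ad\leq N$, \eqref{eq:disc} forces $e=1$ and $ad=N$. Write $Q_{gz}=A'x^2+B'xy+C'y^2$. The coefficients of $x^2$ and $y^2$ in $Q_{gz}\circ g=Q_z$ give
\[A'=Ad^2,\qquad C=A'b^2+B'bd+C'd^2.\]
So $d$ divides both $C$ and $N$. Hence $d=1$ and $g\in\SL\diag(N,1)$.

Thus $z$ has the second property required. So does $z^*$, because $gz^*=(g'z)^*$, where $g'$ is $g$ with its off-diagonal entries negated. Finally, one of $Nz=w$ and $Nz^*=w^*$ is a zero or a pole of $f_1$.
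\end{proof}

\begin{prop}\label{prop:trans}
Let $g_1,\ldots,g_m\in\GL$ give pairwise distinct functions $j(g_iz)$. Then $\prod f_i(g_iz)$ has a zero or a pole in $\h$.
\end{prop}

\begin{proof}
Scale each $g_i$ to have coprime integer entries, and reindex so that $N=\det g_1$ is the largest determinant. By the theory of elementary divisors, $g_1\in\SL\diag(N,1)\gamma$ for some $\gamma\in\SL$. Substituting $\gamma^{-1}z$ for $z$, we may assume that $g_1\in\SL\diag(N,1)$. No other $g_i$ lies in this coset. At the point given by Lemma~\ref{lem:isolate}, the first factor has a zero or a pole and the others do not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Omit the indices with $a_i=0$ and take $f_i=f^{a_i}$.
\end{proof}

\section{Independence along algebraic curves}\label{sec:alg}

The aim of this section is the following extension of Theorem~\ref{thm:ind}.

\begin{prop}\label{prop:alg}
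Let $z_1,\ldots,z_m$ be non-constant algebraic functions of one variable, holomorphic on a disc and with values in $\h$. If the functions $j(z_i)$ are pairwise distinct, then $\prod f_i(z_i)$ is non-constant.
\end{prop}

Proposition~\ref{prop:trans} will supply zeros or poles spaced evenly along a horocycle. The next lemma shows that maps outside $\GL$ cannot cancel them all.

\begin{lem}\label{lem:rigid}
Let $U$ be an open disc centred on $\R$. Let $\varphi\colon U\to\C$ be an injective holomorphic map with $\varphi(U\cap\R)\subset\R$ and $\varphi(U\cap\h)\subset\h$, not given by an element of $\GL$. Then every rational $\xi\in U$ outside a closed discrete subset of $U\cap\R$ has the following property. If $P\in\SL$ is parabolic and fixes $\xi$, and if $w\in\h$ and $l\geq1$, then there are only finitely many $k\geq0$ for which $\varphi(P^kw)$ and $\varphi(P^{k+l}w)$ both lie in $S$.
\end{lem}

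\begin{proof}
The map $\varphi$ stretches the hyperbolic metric by the factor
\[\rho(z)=\frac{\lvert\varphi'(z)\rvert\im z}{\im\varphi(z)}.\]
This function extends real analytically to $U$ and equals $1$ on $U\cap\R$. We choose the excluded set according to two cases.
\begin{enumerate}
\item Suppose $\rho\not\equiv1$. With $x=\re z$ and $y=\im z$, write $\rho-1=y^r\rho_1(x,y)$, where $\rho_1$ is real analytic and $\rho_1(x,0)\not\equiv0$. Exclude the zeros of $\rho_1(x,0)$. Then, on the part of $\h$ near $\xi$, either $\rho>1$ throughout or $\rho<1$ throughout.
\item Suppose $\rho\equiv1$. Then $\varphi$ is a holomorphic local isometry, so it is given by an element of $\mathrm{SL}_2(\R)$. It sends at most two rational numbers to rational numbers, as otherwise it would be given by an element of $\GL$. Exclude these, so that $\varphi(\xi)\notin\Q$.
\end{enumerate}

The points $p_k=P^kw$ and $q_k=P^{k+l}w$ tend to $\xi$, and their hyperbolic distance $\delta>0$ does not depend on $k$. For large $k$, let $\alpha_k$ be the geodesic segment from $p_k$ to $q_k$, and let $\beta_k$ be the preimage under $\varphi$ of the geodesic segment from $\varphi(p_k)$ to $\varphi(q_k)$. Half-discs centred on $\R$ are hyperbolically convex, so both paths shrink to $\xi$. Comparing lengths gives
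\begin{equation}\label{eq:dist}
\delta\min_{\beta_k}\rho\leq\dist(\varphi(p_k),\varphi(q_k))\leq\delta\max_{\alpha_k}\rho .
\end{equation}
In particular, the middle term tends to $\delta$.

Suppose that $\varphi(p_k),\varphi(q_k)\in S$ for infinitely many $k$. Since $S$ is a finite union of $\SL$-orbits, the pairs of points of $S$ at bounded distance fall into finitely many $\SL$-orbits. So there is an infinite set of $k$ for which the pairs $(\varphi(p_k),\varphi(q_k))$ are all $\SL$-equivalent. On this set the middle term of \eqref{eq:dist} is constant, and hence equal to $\delta$.

In case (1), this contradicts \eqref{eq:dist} for large $k$. In case (2), take $k\neq k'$ in this set. Some $\gamma\in\SL$ agrees with $\varphi P^{k'-k}\varphi^{-1}$ at the two points $\varphi(p_k),\varphi(q_k)$ of $\h$, and hence everywhere. Then $\gamma$ is parabolic with the irrational fixed point $\varphi(\xi)$, which is impossible.
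\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Regard the $z_i$ as meromorphic functions on a compact connected Riemann surface. Let $\Omega$ be the component of $\bigcap z_i^{-1}(\h)$ containing the given disc, and suppose that $\prod f_i(z_i)$ is constant on $\Omega$. The boundary $\partial\Omega$ is non-empty, and at each of its points some $z_i$ lies in $\R\cup\{\infty\}$. It has no isolated points, because the $z_i$ are open maps.

Among the points of $\partial\Omega$ which are not poles or critical points of any $z_i$, choose $p$ so that the set $J=\{i:z_i(p)\in\R\}$ is as small as possible. Then $J$ is non-empty, say $1\in J$, and all boundary points near $p$ give the same set $J$. Use $z=z_1$ to identify a neighbourhood of $p$ with a disc $U$ centred at $z_1(p)$, and write $z_i=\varphi_i(z)$. We take $U$ so small that every $\varphi_i$ is holomorphic and injective, and $\varphi_i(U\cap\h)\subset\h\setminus S$ for $i\notin J$.

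Let $i\in J$. Then $\varphi_i$ is real at real points accumulating at the centre of $U$, so it commutes with complex conjugation. Being injective, it maps $U\cap\h$ into the upper or the lower half plane, and it must be the upper one since $\Omega$ meets $U\cap\h$. It follows that $U\cap\h\subset\Omega$. Hence
\begin{equation}\label{eq:nozero}
\prod_{i\in J}f_i(\varphi_i(z))\quad\text{has no zero or pole in }U\cap\h .
\end{equation}

Let $I$ be the set of $i\in J$ for which $\varphi_i$ is given by an element of $\GL$; thus $1\in I$. By Proposition~\ref{prop:trans}, the function $\Phi=\prod_{i\in I}f_i\circ\varphi_i$, which extends to all of $\h$, has a zero or a pole $w\in\h$. Choose a rational $\xi\in U$ for which Lemma~\ref{lem:rigid} applies to every $\varphi_i$ with $i\in J\setminus I$. The function $\Phi$ is invariant under a subgroup of finite index in $\SL$, and hence under a parabolic element $P\in\SL$ fixing $\xi$.

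The points $P^kw$ are zeros or poles of $\Phi$ and tend to $\xi$. By \eqref{eq:nozero}, for every large $k$ there is $i\in J\setminus I$ with $\varphi_i(P^kw)\in S$. Among any $m+1$ consecutive values of $k$, two have the same $i$. So, for some $i\in J\setminus I$ and $1\leq l\leq m$, both $\varphi_i(P^kw)$ and $\varphi_i(P^{k+l}w)$ lie in $S$ for infinitely many $k$. This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

We now return to the hypersurface \eqref{eq:hyp}. For $a\in\R^n$ and $c\in\R$, let $Z(a,c)$ be the set of $(z_1,\ldots,z_n)\in\h^n$ such that every $f(z_i)$ is finite and non-zero, \eqref{eq:hyp} holds, and the $2n$ numbers $j(z_i),\overline{j(z_i)}$ are pairwise distinct.

\begin{lem}\label{lem:noarc}
If $a_1,\ldots,a_n$ are non-zero integers, then $Z(a,c)\subset\R^{2n}$ contains no semialgebraic set of positive dimension.
\end{lem}

\begin{proof}
Otherwise it contains a non-constant arc $z_i=u_i(t)+\sqrt{-1}\,v_i(t)$, where the $u_i,v_i$ are real analytic algebraic functions near $t=0$. Put $z_{n+i}=-u_i(t)+\sqrt{-1}\,v_i(t)$. Then $z_1,\ldots,z_{2n}$ extend holomorphically to a small complex disc, with values in $\h$, and the functions $j(z_1),\ldots,j(z_{2n})$ take distinct values at $0$. The identity
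\[\prod_{i=1}^nf(z_i)^{a_i}f^*(z_{n+i})^{a_i}=\exp(2c)\]
holds for real $t$, and therefore on the disc. On dropping the constant $z_i$, we contradict Proposition~\ref{prop:alg}.
\end{proof}

\section{Finiteness of dependent tuples}\label{sec:fin}

Both finiteness theorems are cases of the following statement.

\begin{prop}\label{prop:field}
Let $K\subset\C$ be a finitely generated field and $n\geq1$. Only finitely many $n$-tuples $(\sigma_1,\ldots,\sigma_n)$ of distinct non-zero $f$-special points satisfy $\prod\sigma_i^{a_i}\in K$ for some $a_1,\ldots,a_n\in\Z\setminus\{0\}$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:dep} and \ref{thm:gam}]
In a relation $\prod\sigma_i^{a_i}\in\Gamma$ for a minimally $\Gamma$-dependent tuple, every $a_i$, and hence every $\sigma_i$, is non-zero. Some positive power of the product lies in the finitely generated group $\Gamma_0$. Proposition~\ref{prop:field} with $K=\Q(\Gamma_0)$ gives Theorem~\ref{thm:gam}, and Theorem~\ref{thm:dep} is the case $\Gamma=\{1\}$.
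\end{proof}

\subsection{Counting and arithmetic estimates}\label{subsec:facts}

Definable will mean definable in the structure $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{vdDM}. The $q$-expansion shows that the restriction of $j$ to
\[F=\{z\in\h:\lvert\re z\rvert\leq1/2,\ \lvert z\rvert\geq1\}\]
is definable. We need only the original form of the counting theorem, and only for integer points.

\begin{thm}[{\cite[Theorem~1.9]{PilaWilkie}}]\label{thm:PW}
Given a definable family of subsets of $\R^r$ and $\epsilon>0$, there is a constant $C$ with the following property. If a member of the family contains no semialgebraic set of positive dimension, then for all $T\geq1$ it has at most $CT^\epsilon$ points in $\Z^r\cap[-T,T]^r$.
\end{thm}

We also use four classical facts. Let $\Delta$ be the discriminant of an imaginary quadratic order and $h(\Delta)$ its class number.
\begin{enumerate}
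\item There are $h(\Delta)$ singular moduli of discriminant $\Delta$, and they form a Galois orbit over $\Q$ \cite[Proposition~13.2]{Cox}. Each is the value of $j$ at a point $(B+\sqrt\Delta)/2A\in F$, where $A\geq1$ and $B$ are integers with $\lvert B\rvert\leq A\leq\lvert\Delta\rvert^{1/2}$.
\item Each of them generates over $\Q(\sqrt\Delta)$ the same field $L_\Delta$, which is Galois over $\Q$. The group $\Gal(L_\Delta/\Q(\sqrt\Delta))$ is isomorphic to the class group, and complex conjugation acts on it by inversion \cite[Theorem~11.1 and Lemma~9.3]{Cox}.
\item The class group has at most $2^{\omega(\Delta)}=\lvert\Delta\rvert^{o(1)}$ elements of order dividing $2$, where $\omega$ counts distinct prime factors \cite[Proposition~3.11]{Cox}.
\item One has $h(\Delta)\gg\lvert\Delta\rvert^{1/3}$, by Siegel's theorem \cite{Siegel} and the class number formula for orders \cite[Theorem~7.24]{Cox}.
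\end{enumerate}

\subsection{Conjugates of singular moduli}

The next lemma provides enough conjugates satisfying the distinctness condition in the definition of $Z(a,c)$.

\begin{lem}\label{lem:conj}
Fix $n\geq1$ and a number field $K_0\subset\C$. Let $x_1,\ldots,x_n$ be singular moduli of discriminants $\Delta_1,\ldots,\Delta_n$, with every $\lvert\Delta_i\rvert$ sufficiently large. Then $(x_1,\ldots,x_n)$ has $\gg\max\lvert\Delta_i\rvert^{1/3}$ conjugates $(y_1,\ldots,y_n)$ over $K_0$ such that $y_i\neq\overline{y_l}$ for all $i,l$. The constants depend only on $n$ and $K_0$.
\end{lem}

\begin{proof}
Let $K_1=K_0(\sqrt{\Delta_1},\ldots,\sqrt{\Delta_n})$ and $G=\Gal(K_1(x_1,\ldots,x_n)/K_1)$. The image $G_i$ of $G$ in the abelian group $\Gal(L_{\Delta_i}/\Q(\sqrt{\Delta_i}))$ has order
\[[K_1(x_i):K_1]\geq\frac{h(\Delta_i)}{2^n[K_0:\Q]}\gg\lvert\Delta_i\rvert^{1/3}.\]
Fix $i,l$, and suppose that $\theta\in G$ satisfies $\theta(x_i)=\overline{\theta(x_l)}$. Then $\Delta_i=\Delta_l$ by (1), and $\overline{\theta(x_l)}=\theta^{-1}(\overline{x_l})$ by (2). So $\theta^2(x_i)=\overline{x_l}$, and this determines the image of $\theta^2$ in $G_i$. By (3), such $\theta$ make up a proportion at most $2^{\omega(\Delta_i)}/\lvert G_i\rvert$ of $G$, which is less than $1/(2n^2)$ for large $\lvert\Delta_i\rvert$. Summing over $i,l$, we find that at least half the elements of $G$ give conjugates of the required kind. These are distinct, and $\lvert G\rvert\geq\max\lvert G_i\rvert$.
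\end{proof}

\subsection{Proof of Proposition~\ref{prop:field}}

Enlarge $K$ so that $R\in K(t)$, and suppose there is an infinite sequence of distinct tuples as in the statement. In each, write $\sigma_i=R(x_i)$, where $x_i$ is a singular modulus of discriminant $\Delta_i$; the $x_i$ are pairwise distinct. After passing to a subsequence, for each $i$ either $x_i$ is constant or $\lvert\Delta_i\rvert\to\infty$, and the latter holds for at least one $i$. Adjoin the constant $x_i$ to $K$ and delete them from the tuples. We may thus assume that $\lvert\Delta_i\rvert\to\infty$ for every $i$. Put $M=\max\lvert\Delta_i\rvert$.

For parameters $a\in\R^n$, $c\in\R$ and $\Delta\in\R_{<0}^n$, let
\[Y(a,c,\Delta)=\Big\{(A_i,B_i)_{i}\in(\R_{>0}\times\R)^n:\Big(\frac{B_i+\sqrt{\Delta_i}}{2A_i}\Big)_{i}\in Z(a,c)\cap F^n\Big\}.\]
These sets form a definable family depending only on $f$ and $n$. For a tuple in our sequence, let $Y$ be the member given by its exponents, its discriminants, and $c=\log\lvert\prod R(x_i)^{a_i}\rvert$. The change of variables defining $Y$ is a semialgebraic homeomorphism onto $\h^n$. So, by Lemma~\ref{lem:noarc}, $Y$ contains no semialgebraic set of positive dimension. Theorem~\ref{thm:PW} with $\epsilon=1/2$ shows that $Y$ has $\ll M^{1/4}$ integer points with coordinates bounded by $M^{1/2}$, uniformly along the sequence.

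On the other hand, $K_0=K\cap\alg$ is a number field, and every element of $\Gal(\alg/K_0)$ extends to an automorphism of $K\alg$ fixing $K$. Hence
\[\prod R(y_i)^{a_i}=\prod R(x_i)^{a_i}\]
for every conjugate $(y_1,\ldots,y_n)$ of $(x_1,\ldots,x_n)$ over $K_0$. By fact (1), the conjugates provided by Lemma~\ref{lem:conj} therefore give $\gg M^{1/3}$ distinct integer points of $Y$ with coordinates bounded by $M^{1/2}$. So $M^{1/3}\ll M^{1/4}$, which is impossible since $M\to\infty$. \qed

\end{document}
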